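# Global bounded solutions of planar chemotaxis–consumption systems with logarithmic or matrix-valued sensitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Keller–Segel system with logarithmic sensitivity and signal consumption has global bounded classical solutions in every smooth bounded planar domain, for arbitrarily large data. The result holds for every matrix-valued sensitivity with $|S|\lesssim 1/v$, in particular for every bounded rotational flux. It also holds under coupling to the Navier–Stokes equations. For the Keller–Segel system, the bounds at positive times depend on the initial data only through the total cell mass.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain and let $D>0$. We consider

$$
\begin{cases}
u_t+U\cdot\nabla u=\Delta u-\nabla\cdot\big(uS(x,u,v)\nabla v\big),\\
v_t+U\cdot\nabla v=D\Delta v-uf(v),\\
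U_t+(U\cdot\nabla)U=\Delta U-\nabla\Pi+u\nabla\phi,\qquad \nabla\cdot U=0,\\
(\nabla u-uS\nabla v)\cdot\nu=0,\quad \partial_\nu v=0,\quad U=0\quad\text{on }\partial\Omega .
\end{cases}\tag{1.1}
$$

Here $u$ is a cell density, $v$ a nutrient concentration and $U$ a fluid velocity. The fluid is absent if $\phi=0$ and $U(0)=0$.

The best known case is the 1971 model of Keller and Segel [KS],

$$
u_t=\Delta u-\chi\nabla\cdot\Big(\frac uv\nabla v\Big),\qquad v_t=D\Delta v-uv, \tag{1.2}
$$

in which consumption drives $v$ toward the singularity of the sensitivity. A second important case is that of a bounded matrix $S$, which models bacteria swimming near surfaces [XO]. A general matrix destroys the entropy structure of the scalar problem.

### Previous results

**Regular scalar sensitivity.** For $S=I$ and $f(v)=v$, planar global classical solvability is due to Winkler [W1], Tao–Winkler [TW] and Jiang–Wu–Zheng [JWZ]. Large-data regularity for this prototype has recently been obtained in higher dimensions [SWY, P1]. These works use its entropy structure.

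**Logarithmic sensitivity.** For large data in the plane, Winkler [W3] constructed generalized solutions of (1.2). Classical solutions are known for small data [WXY, B]. They are also known for modified equations, for example with logistic damping [LL], or with sublinear consumption and $\chi<1$ [LV]. In [LV], boundedness also requires small mass.

**Bounded matrix-valued sensitivity.** Classical solutions are known for small signals [LSWX] and for sensitivities that decay algebraically in $u$ [Z]. For large data there are generalized solutions [W2], which in convex planar domains become smooth after a waiting time [W4, H]. Large-data classical solutions in the plane are known when the signal equation is elliptic [AKL], and for Keller–Segel models in which the signal is produced and $S$ decays for large $v$ [AH, P2].

The survey of Lankeit and Winkler [LW, Sections 2–3] records large-data classical solvability as open in two dimensions, both for (1.2) and for bounded matrices $S$. To my knowledge both problems have remained open. We settle both.

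### Results

Assume that $\phi\in C^2(\bar\Omega)$, that $0\le f\in C^1([0,\infty))$ with $f(0)=0$, and that

$$
S\in C^2\big(\bar\Omega\times[0,\infty)\times(0,\infty);\mathbb R^{2\times2}\big),\qquad |S(x,u,v)|\le \frac{S_0(v)}{v} \tag{1.3}
$$

for some nondecreasing function $S_0$. This includes $S=\chi v^{-1}I$ for every $\chi\in\mathbb R$, and every bounded $S$ of class $C^2$. Let $\mathcal A$ be the Dirichlet Stokes operator in $L^2_\sigma(\Omega)$, and put

$$\mathcal X=C(\bar\Omega)\times W^{1,4}(\Omega)\times\operatorname{dom}\mathcal A^{3/4}.$$

**Theorem 1.** *Let $(u_0,v_0,U_0)\in\mathcal X$ with $u_0\ge0$ and $\min v_0>0$. Then (1.1) has a unique global solution $(u,v,U)\in C([0,\infty);\mathcal X)$ with these initial values which is classical for $t>0$ and has $u\ge0$, $v>0$. Moreover,*

$$
\sup_{t\ge1}\big(\|u(t)\|_\infty+\|\nabla\log v(t)\|_\infty+\|U(t)\|_\infty\big)<\infty .
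$$

No smallness, symmetry, convexity or sign condition on $S$ is required. The core of the proof is the following a priori estimate.

**Theorem 2.** *Let $u\ge0$ and $v>0$ belong to $C^{2,1}(\bar\Omega\times(0,T))$ and solve*

$$
u_t+U\cdot\nabla u=\nabla\cdot(\nabla u-ub),\qquad v_t+U\cdot\nabla v=D\Delta v-qv, \tag{1.4}
$$

*with $(\nabla u-ub)\cdot\nu=\partial_\nu v=0$ on $\partial\Omega$. Let $U,b,q$ be locally Hölder continuous on $\bar\Omega\times(0,T)$, with $U,b$ of class $C^1$ in $x$, $\nabla\cdot U=0$ and $U|_{\partial\Omega}=0$. Suppose that*

$$
|b|\le\Lambda|\nabla\log v|,\qquad 0\le q\le\kappa u,\qquad \|u(t)\|_1\le m,\qquad \|U(t)\|_4\le M. \tag{1.5}
$$

*Then for every $t_0>0$,*

$$
\|u(t)\|_\infty+\|\nabla\log v(t)\|_\infty\le C(\Omega,D,\Lambda,\kappa,m,M,t_0)\qquad(t_0\le t<T).
$$

For (1.2) one takes $\Lambda=|\chi|$, $\kappa=1$ and $M=0$. The bound then depends on the data only through $\int u_0$.

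### Method

The argument has parallels with the work of Ibrahim, Jazar and Monneau [IJM] on a singular system for dislocation densities. They treat the singular coefficient as a bounded ratio. They put a moving parameter $\gamma(t)$ into a comparison quantity, and choose $\gamma'/\gamma$ to absorb an uncontrolled $L^\infty$ norm. They then close the argument with a $BMO$ estimate and a limiting Sobolev inequality.

Like them, we exploit a bound that fails only by a logarithm. Our bounded ratio is $vS$, and our comparison quantity is

$$
E(t)=\int_\Omega\Big[u-k(t)\log\Big(1+\frac u{k(t)}\Big)\Big].
$$

We prove a reverse Hölder inequality for $v$ that uses only the mass bound (Section 3). It splits $|\nabla\log v|^2$, on every time scale, into a bounded part and a part controlled by $E$ (Section 4). The rate $k'/k$ absorbs the first part, and a Trudinger inequality absorbs the second (Section 5).

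For constant $k$, the use of $\int\log(1+u/k)$ together with the Moser–Trudinger inequality is due to Winkler [W2, W3].

## 2. Linear tools

In Sections 2–6 we assume the hypotheses of Theorem 2, with $\kappa\ge1$ without loss of generality. Constants $c,C>0$ depend only on the quantities listed there.

Write $\Omega_r(x)=\Omega\cap B(x,r)$, and let $\langle w\rangle_B$ be the mean of $w$ over $B$. We have $|\Omega_r(x)|\asymp r^2$ for $x\in\bar\Omega$ and $r\le1$. Any $x,y\in\bar\Omega$ are joined in $\bar\Omega$ by a path of length at most $C|x-y|$.

Let $\mathcal L=\partial_t+U\cdot\nabla-D\Delta$, always with the Neumann condition. Let $P_{t,s}$ and $P^{a}_{t,s}$ be the evolution operators of $\mathcal L$ and $\mathcal L+a$. For $a\ge0$, the maximum principle gives

$$e^{-(t-s)\sup a}P_{t,s}\le P^a_{t,s}\le P_{t,s}$$

on nonnegative functions.

We use the classical bounds for the Neumann heat kernel $G$ of $D\Delta$ [EI, GS]. There is $\beta>0$ such that, with $g_t(x)=t^{-1}e^{-\beta|x|^2/t}$ and $0<t\le1$,

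$$
G(t,x,y)+\sqrt t\,|\nabla_xG(t,x,y)|\le Cg_t(x-y),\qquad G(t,x,y)\ge \frac ct\ \text{ if }|x-y|\le4\sqrt t .
$$

**Lemma 3.** *There is a constant $\bar\tau=\bar r^2\in(0,\min\{1/3,t_0/11\}]$ such that, for $0<t-s\le2\bar\tau$, the kernel $\Gamma(t,x;s,y)\ge0$ of $P_{t,s}$ satisfies*

$$
\Gamma+\sqrt{t-s}\,|\nabla_x\Gamma|\le Cg_{t-s}(x-y), \tag{2.1}
$$

$$
\Gamma\ge \frac c{t-s}\qquad\text{if }|x-y|\le4\sqrt{t-s}. \tag{2.2}
$$

*Proof.* Iterating Duhamel's formula gives $\Gamma=\sum_{j\ge0}\Gamma_j$, where $\Gamma_0=G(t-s,x,y)$ and

$$
\Gamma_{j+1}(t,x;s,y)=-\int_s^t\!\!\int_\Omega G(t-\sigma,x,\xi)\,U(\xi,\sigma)\cdot\nabla_\xi\Gamma_j(\sigma,\xi;s,y)\,d\xi\,d\sigma .
$$

Completing the square shows that

$$
\|g_{t-\sigma}(x-\cdot)\,g_{\sigma-s}(\cdot-y)\|_{L^{4/3}(\mathbb R^2)}=C\Big(\frac{(t-\sigma)(\sigma-s)}{t-s}\Big)^{-1/4}g_{t-s}(x-y).
$$

By Hölder's inequality and induction,

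$$|\Gamma_j|+\sqrt{t-s}\,|\nabla_x\Gamma_j|\le C\big(CM(t-s)^{1/4}\big)^jg_{t-s}(x-y).$$

For small $\bar\tau$ the series converges, which gives (2.1). After a further reduction of $\bar\tau$, the sum $\sum_{j\ge1}|\Gamma_j|$ is at most half the lower bound for $G$, which gives (2.2). ∎

Since $\mathcal Lv\le0$, Moser's local estimate for subsolutions applies (see [SC, Section 5.2]). For every $\varepsilon>0$, $y\in\bar\Omega$, $\rho\le1$ and $\rho^2<s<T$,

$$
v(y,s)^\varepsilon\le C_\varepsilon\,\rho^{-4}\int_{s-\rho^2}^s\int_{\Omega_\rho(y)}v^\varepsilon . \tag{2.3}
$$

The boundary and the drift do not affect its proof. Testing with $v^{j-1}\zeta^2$ produces no boundary term. With $w=v^{j/2}$, the drift contributes at most $2M\|w\zeta\|_4\|w\nabla\zeta\|_2$, which is absorbed using $H^1(\Omega)\subset L^4(\Omega)$.

**Lemma 4.** *Let $0<s<t<T$, and let $0\le q_1\le q$ be Hölder continuous. Suppose that $(\mathcal L+q)w=0$ and $(\mathcal L+q_1)V=0$, with the same positive continuous datum at time $s$. Then $z=\log(V/w)\ge0$, and*

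$$
(Vz)(t)+D\int_s^tP^{q_1}_{t,\sigma}\big(V|\nabla z|^2\big)\,d\sigma=\int_s^tP^{q_1}_{t,\sigma}\big((q-q_1)V\big)\,d\sigma . \tag{2.4}
$$

*Proof.* The comparison principle gives $z\ge0$. From $\mathcal L\log w=D|\nabla\log w|^2-q$ and the analogous equation for $V$,

$$\mathcal Lz=q-q_1+2D\nabla\log V\cdot\nabla z-D|\nabla z|^2 .$$

Hence $(\mathcal L+q_1)(Vz)=V(q-q_1-D|\nabla z|^2)$ and $\partial_\nu(Vz)=0$. Apply Duhamel's formula from a time $s'>s$ and let $s'\downarrow s$. ∎

## 3. A reverse Hölder inequality for the signal

In this section we use only $q\ge0$ and $\|q(t)\|_1\le\kappa m$. In the plane this bound is scale invariant, and the heat potential of $q$ fails to be bounded only by a logarithm. Exponentiating that logarithm gives the next lemma.

**Lemma 5.** *There is a constant $N\ge1$ with the following property. Let $0<s<t<T$ and $\tau=t-s\le2\bar\tau$. Let $A,B\subset\Omega$ have positive measure, with $\operatorname{diam}(A\cup B)\le4\sqrt\tau$. Then*

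$$
\langle v(t)\rangle_B\ge c\Big(\frac{|A||B|}{\tau^2}\Big)^N\inf_Av(s).
$$

*Proof.* Put $V(\sigma)=P_{\sigma,s}1_A$, $w(\sigma)=P^q_{\sigma,s}1_A$ and $z=\log(V/w)$. Apply (2.4) with $q_1=0$ to positive continuous data that converge boundedly and almost everywhere to $1_A$. Drop the gradient term and pass to the limit. This gives

$$(Vz)(t)\le\int_s^tP_{t,\sigma}(qV)\,d\sigma\qquad\text{on }B.$$

Integrating over $B$ and using (2.1), we obtain

$$
\begin{aligned}
\int_B(Vz)(t)&\le C\kappa m\int_s^t\min\Big\{1,\frac{|A|}{\sigma-s}\Big\}\min\Big\{1,\frac{|B|}{t-\sigma}\Big\}\,d\sigma\\
&\le C\frac{|A||B|}\tau\Big(1+\log_+\frac\tau{|A|}+\log_+\frac\tau{|B|}\Big).
\end{aligned}
$$

By (2.2), $V(t)\ge c|A|/\tau$ on $B$. Therefore

$$\langle z(t)\rangle_B\le C\Big(1+\log_+\frac\tau{|A|}+\log_+\frac\tau{|B|}\Big).$$

Since $|A|,|B|\le C\tau$, Jensen's inequality yields

$$\langle w(t)\rangle_B\ge c\frac{|A|}\tau e^{-\langle z(t)\rangle_B}\ge c\Big(\frac{|A||B|}{\tau^2}\Big)^N .$$

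Finally, $v(t)\ge w(t)\inf_Av(s)$. ∎

**Lemma 6.** *For $x,y\in\bar\Omega$, $0<r\le\sqrt\tau\le\bar r$ and $2\tau<t<T$,*

$$
v(y,t-\tau)\le Ce^{C|x-y|^2/\tau}\Big(\frac\tau{r^2}\Big)^N\langle v(t)\rangle_{\Omega_r(x)} .
$$

*Proof.* Put $Q=(\tau/r^2)^N\langle v(t)\rangle_{\Omega_r(x)}$.

Suppose first that $|x-y|\le2\sqrt\tau$. For $\sigma\in(t-2\tau,t-\tau)$ and $\lambda>0$, apply Lemma 5 between the times $\sigma$ and $t$, with

$$A=\{v(\sigma)>\lambda\}\cap\Omega_{\sqrt\tau}(y),\qquad B=\Omega_r(x).$$

It gives $|A|\le C\tau\min\{1,(Q/\lambda)^{1/N}\}$. Integration in $\lambda$ yields

$$\int_{\Omega_{\sqrt\tau}(y)}v(\sigma)^{1/(2N)}\le C\tau Q^{1/(2N)} .$$

By (2.3), $v(y,t-\tau)\le CQ$.

In general, choose a positive integer $n\le C(1+|x-y|^2/\tau)$ and points $x_0=y,\dots,x_n=x$ in $\bar\Omega$ with $|x_i-x_{i-1}|\le\rho:=\sqrt{\tau/n}$. Put $s_i=t-\tau+i\rho^2$ and $y_0=y$. For $1\le i<n$, let $y_i$ maximize $v(s_i)$ on the closure of $\Omega_\rho(x_i)$.

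Since $|y_{i-1}-x_i|\le2\rho$, the first case gives $v(y_{i-1},s_{i-1})\le Cv(y_i,s_i)$ for $1\le i<n$. Applied with radius $\min\{r,\rho\}$, it also gives $v(y_{n-1},s_{n-1})\le CnQ$. Thus $v(y,t-\tau)\le nC^nQ$. ∎

We now remove the time lag. The iteration below is modelled on Cardaliaguet's reverse Hölder argument for Hamilton–Jacobi equations [C].

**Proposition 7.** *For $3\bar\tau\le t<T$, $x,y\in\bar\Omega$ and $0<r\le\bar r$,*

$$
v(y,t)\le C\Big(1+\frac{|x-y|}r\Big)^{2N}\langle v(t)\rangle_{\Omega_r(x)} .
$$

*Proof.* Let $R=\min\{r+|x-y|,\bar r\}$, so that $r\le R$ and $|x-y|\le CR$. It suffices to bound

$$\theta=\log v(y,t)-\log\langle v(t)\rangle_{\Omega_r(x)}-2N\log(R/r)$$

from above. Put $\rho_j=2^jR$ for $0\le j\le J$, where $J$ is maximal with $\rho_J\le\bar r$.

Since $\mathcal Lv\le0$, (2.1) gives, for $0<t'-s'\le\bar\tau$,

$$v(y',t')\le C\max_{\xi\in\bar\Omega}\ e^{-\beta|y'-\xi|^2/(2(t'-s'))}\,v(\xi,s').$$

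Starting from $y_{-1}=y$ and $\rho_{-1}=0$, we can therefore choose $y_0,\dots,y_J\in\bar\Omega$ with

$$\log v(y_j,t-\rho_j^2)\ge\log v(y_{j-1},t-\rho_{j-1}^2)+ca_j^2-C,\qquad a_j=\frac{|y_j-y_{j-1}|}{\rho_j}.$$

Put $d_j=|y_j-y|/\rho_j$ and $d_{-1}=0$. Then $d_j\le a_j+d_{j-1}/2$, so $\sum_{i\le j}d_i^2\le4\sum_{i\le j}a_i^2$. Summation gives

$$\log v(y_j,t-\rho_j^2)\ge\log v(y,t)+c\sum_{i\le j}d_i^2-C(j+1).$$

On the other hand, Lemma 6 gives

$$\log v(y_j,t-\rho_j^2)\le\log\langle v(t)\rangle_{\Omega_r(x)}+2N\log(R/r)+Cd_j^2+C(j+1).$$

Hence there are constants $c_1,C_1>0$ such that

$$Y_j:=\theta+c_1\sum_{i<j}d_i^2-C_1(j+1)\le C_1d_j^2\qquad(0\le j\le J).$$

It follows that

$$Y_{j+1}-Y_j=c_1d_j^2-C_1\ge\frac{c_1}{C_1}Y_j-C_1 .$$

If $Y_0\ge C_1^2/c_1$, then $(Y_j)$ is nondecreasing by induction, and so

$$Y_0\le Y_J\le C_1d_J^2\le4C_1(\operatorname{diam}\Omega)^2/\bar r^2 .$$

In either case $\theta=Y_0+C_1\le C$. ∎

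## 4. Splitting the drift

**Proposition 8.** *There is a constant $L$ such that, for $5\bar\tau\le t<T$ and $0<\tau\le\bar\tau$,*

$$
\int_{t-\tau}^t\int_\Omega\Big(|\nabla\log v|^2-\frac L\tau\Big)_+\le L\int_{t-2\tau}^t\int_\Omega\Big(q-\frac1\tau\Big)_+ .
$$

*Proof.* Put $s=t-2\tau$, $r=\sqrt\tau$ and

$$W(x)=\max_{y\in\bar\Omega}\ e^{-|x-y|/r}v(y,s).$$

By the definition and Proposition 7,

$$
W(x)\le e^{|x-y|/r}W(y),\qquad v(x,s)\le W(x)\le C\langle v(s)\rangle_{\Omega_r(x)} . \tag{4.1}
$$

The first inequality implies that

$$
\int_\Omega g_\eta(x-y)W(y)^{\pm1}\,dy\le CW(x)^{\pm1}\qquad(0<\eta\le2\tau). \tag{4.2}
$$

Together with (2.1) and (2.2), it also implies that

$$
\frac c{W(y)}\le\int_\Omega\frac{\Gamma(t,x;\sigma,y)}{W(x)}\,dx\le\frac C{W(y)}\qquad(s\le\sigma<t). \tag{4.3}
$$

Let $q_1=\min\{q,1/\tau\}$ and $V(\sigma)=P^{q_1}_{\sigma,s}v(s)$. On $[s,t]$ we have $e^{-2}P\le P^{q_1}\le P$. Thus Lemma 3, (4.1) and (4.2) give

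$$
V\le CW\ \text{ on }[s,t],\qquad V\ge cW\ \text{ on }[t-\tau,t]. \tag{4.4}
$$

Differentiate the formula $V(\sigma)=P_{\sigma,s}v(s)-\int_s^\sigma P_{\sigma,\sigma'}(q_1V)\,d\sigma'$ in $x$. For $\sigma\in[t-\tau,t]$, (2.1) and (4.2) give

$$|\nabla V(\sigma)|\le CW\Big((\sigma-s)^{-1/2}+\frac1\tau\int_s^\sigma(\sigma-\sigma')^{-1/2}d\sigma'\Big)\le\frac{CW}{\sqrt\tau}.$$

Hence $|\nabla\log V|^2\le C/\tau$ on $[t-\tau,t]$.

Now apply (2.4) with $w=v$, divide by $W$ and integrate over $\Omega$. By (4.3) and (4.4), $z=\log(V/v)$ satisfies

$$\int_{t-\tau}^t\int_\Omega|\nabla z|^2\le C\int_s^t\int_\Omega(q-q_1)=C\int_s^t\int_\Omega\Big(q-\frac1\tau\Big)_+ .$$

The claim follows from $|\nabla\log v|^2\le2|\nabla\log V|^2+2|\nabla z|^2$. ∎

## 5. The moving level

We use the critical Sobolev inequality of [O], transferred to $\Omega$ by an extension operator:

$$
\|w\|_j\le C\sqrt j\,\|w\|_2^{2/j}\|w\|_{H^1}^{1-2/j}\qquad(2\le j<\infty), \tag{5.1}
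$$

with $C$ independent of $j$. Put $\psi(h)=h-1+e^{-h}$.

**Lemma 9.** *There is a nondecreasing function $F:[0,\infty)\to(0,\infty)$, depending only on $\Omega$, such that for $\ell\ge1$ and $0\le h\in H^1(\Omega)$,*

$$
\ell\int_\Omega(e^h-1-h)\le XF(X),\qquad\text{where }X=\int_\Omega|\nabla h|^2+\ell\int_\Omega\psi(h).
$$

*Proof.* Let $h_1=(h-1)_+$. Since $\psi(h)\ge c\min\{h,h^2\}$,

$$\ell\|\min\{h,1\}\|_2^2+\ell\|h_1\|_1\le CX.$$

Nash's inequality $\|h_1\|_2^2\le C\|h_1\|_1(\|\nabla h_1\|_2+\|h_1\|_1)$ then gives $\ell\|h\|_2^2\le CX(1+X)$. In particular $\|h\|_{H^1}\le C(1+X)$. By (5.1),

$$\ell\int_\Omega(e^h-1-h)=\ell\sum_{j\ge2}\frac{\|h\|_j^j}{j!}\le X\sum_{j\ge2}\frac{(C\sqrt j)^j}{j!}(1+X)^{j-1}.$$

The last series converges for every $X$ and defines $F$. ∎

For a positive $C^1$ function $k(t)$, define

$$h=\log\Big(1+\frac uk\Big),\qquad\omega=\frac u{u+k},\qquad E=\int_\Omega(u-kh)=k\int_\Omega(e^h-1-h).$$

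Then

$$
0\le E\le m,\qquad\int_\Omega(u-k)_+\le4E,\qquad\psi(h)=h-\omega\ge\frac{\omega^2}2 . \tag{5.2}
$$

The second statement uses $\xi-\log(1+\xi)\ge(1-\log2)\xi$ for $\xi\ge1$. The third uses $h=-\log(1-\omega)$.

Mass is conserved, the transport term integrates to zero, and $\partial_k(kh)=\psi(h)$. Testing the first equation of (1.4) with $k/(u+k)$ therefore gives

$$
E'=-k'\int_\Omega\psi(h)-k\int_\Omega|\nabla h|^2+k\int_\Omega\omega\,b\cdot\nabla h . \tag{5.3}
$$

**Proposition 10.** *There is a constant $p\in(1,3/2]$ such that $\|u(t)\|_p\le C$ for $8\bar\tau\le t<T$.*

*Proof.* Let $K=\max\{1,4\Lambda^2L\}$. The number $\alpha\in(0,1/(\kappa K)]$ will be fixed in Step 3. Given $t_*\in[8\bar\tau,T)$ and $0<\delta\le\bar\tau/K$, put

$$t^\sharp=t_*+\delta,\qquad\ell(t)=\frac1{t^\sharp-t},\qquad k(t)=\alpha\ell(t)\qquad(t\le t_*).$$

Thus $k'/k=\ell'/\ell=\ell$.

Let $\delta_j=2^j\delta$, and let $J\ge0$ be maximal with $K\delta_J\le\bar\tau$. For $0\le j\le J$ set

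$$I_j=[t^\sharp-2\delta_j,\ t^\sharp-\delta_j],\qquad I_j^*=[t^\sharp-(2K+1)\delta_j,\ t^\sharp-\delta_j].$$

Let $I=\bigcup_jI_j=[t^\sharp-2\delta_J,t_*]$ and $I^*=\bigcup_jI_j^*$. Then $I\subset I^*\subset[5\bar\tau,t_*]$, and $\ell\ge1/(3\bar\tau)\ge1$ on $I^*$.

*Step 1: the motion of $k$ absorbs the bounded part of the drift.* Let $X(t)$ be as in Lemma 9, and let

$$\mathcal R(t)=\int_\Omega\Big(|b|^2-\frac\ell2\Big)_+ .$$

By (5.2) and $\omega\le1$,

$$\omega\,b\cdot\nabla h\le\tfrac12|\nabla h|^2+\tfrac12\omega^2|b|^2\le\tfrac12|\nabla h|^2+\tfrac\ell2\psi(h)+\tfrac12\big(|b|^2-\tfrac\ell2\big)_+ .$$

So (5.3) gives $E'\le\frac k2(\mathcal R-X)$. Consequently,

$$
(\ell^\alpha E)'\le\frac\alpha2\,\ell^{1+\alpha}\,(2E-X+\mathcal R). \tag{5.4}
$$

*Step 2: the remainder is controlled by $E$.* Apply Proposition 8 at time $t^\sharp-\delta_j$ with $\tau=K\delta_j$. On $I_j$ we have $\ell/2\ge1/(4\delta_j)\ge\Lambda^2L/\tau$. On $I_j^*$ we have $\kappa k\le\kappa\alpha/\delta_j\le1/\tau$. By (1.5) and (5.2),

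$$\int_{I_j}\mathcal R\le\Lambda^2L\int_{I_j^*}\int_\Omega\kappa(u-k)_+\le4\kappa\Lambda^2L\int_{I_j^*}E .$$

On $I_j^*$, the weight $\ell^{1+\alpha}$ varies by a factor of at most $(2K+1)^2$. Each time belongs to at most $1+\log_2(2K+1)$ of the intervals $I_j^*$. Hence

$$
\int_I\ell^{1+\alpha}\mathcal R\le C_*\int_{I^*}\ell^{1+\alpha}E, \tag{5.5}
$$

where $C_*$ is **independent of $\alpha$**, as well as of $\delta$ and $t_*$.

*Step 3: choice of $\alpha$.* Fix $\alpha$ so small that

$$\alpha\,(C_*+2)\,F\big((C_*+2)m\big)\le1 .$$

We claim that

$$
X\ge(C_*+2)E\qquad\text{on }I. \tag{5.6}
$$

If $X\ge(C_*+2)m$, this follows from $E\le m$. Otherwise Lemma 9 gives $E\le\alpha XF(X)\le X/(C_*+2)$.

*Step 4: integration.* Integrate (5.4) over $I$, and use (5.5) and (5.6). The integrals of $\ell^{1+\alpha}E$ over $I$ cancel, leaving

$$\delta^{-\alpha}E(t_*)\le(2\delta_J)^{-\alpha}m+\frac{\alpha C_*}2\,m\int_{I^*\setminus I}\ell^{1+\alpha}.$$

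The right side is at most $C$, because $2\delta_J>\bar\tau/K$, $|I^*|\le3\bar\tau$, and $\ell\le K/\bar\tau$ on $I^*\setminus I$.

Since $k(t_*)=\alpha/\delta$ and $\delta$ was arbitrary, (5.2) yields

$$\int_\Omega(u(t_*)-\lambda)_+\le C\lambda^{-\alpha}\qquad\text{for all }\lambda\ge\alpha K/\bar\tau .$$

For smaller $\lambda$ the left side is at most $m$. With $p=1+\alpha/2$ we conclude that

$$\int_\Omega u(t_*)^p=p(p-1)\int_0^\infty\lambda^{p-2}\int_\Omega(u(t_*)-\lambda)_+\,dx\,d\lambda\le C.\qquad∎$$

## 6. Proof of Theorem 2

*Step 1: the drift is subcritical.* Let $t\ge9\bar\tau$, $s=t-\bar\tau$ and $\mu=\max v(s)$. Put $V(\sigma)=P_{\sigma,s}v(s)$, so that $v\le V\le\mu$ on $[s,t]$. Proposition 7 with $r=\bar r$, together with (2.2), gives $V(t)\ge c\mu$.

By (2.4) with $q_1=0$, (2.1) and Proposition 10,

$$V(t)\log\frac{V(t)}{v(t)}\le C\mu\int_s^t(t-\sigma)^{-1/p}\|q(\sigma)\|_p\,d\sigma\le C\mu .$$

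Hence $v(t)\ge c\mu$.

Since $p>1$, we can choose $p_1\in(2,4]$ with $1/p-1/p_1<1/2$. From $v(t)=V(t)-\int_s^tP_{t,\sigma}(qv)\,d\sigma$ and (2.1),

$$
\|\nabla v(t)\|_{p_1}\le C\mu+C\mu\int_s^t(t-\sigma)^{-\frac12-\frac1p+\frac1{p_1}}\|q(\sigma)\|_p\,d\sigma\le C\mu . \tag{6.1}
$$

Therefore $\|b(t)+U(t)\|_{p_1}\le C$ for $t\ge9\bar\tau$.

*Step 2: $u$ is bounded.* Let $G_1$ be the Neumann heat kernel of $\Delta$. It is symmetric and satisfies bounds of the same form as $G$. The no-flux condition gives, for $s'<t'$,

$$
\begin{aligned}
u(x,t')={}&\int_\Omega G_1(t'-s',x,y)\,u(y,s')\,dy\\
&+\int_{s'}^{t'}\!\!\int_\Omega\nabla_yG_1(t'-\sigma,x,y)\cdot\big(u(b+U)\big)(y,\sigma)\,dy\,d\sigma .
\end{aligned}\tag{6.2}
$$

Let $t\ge10\bar\tau$, $0<\eta\le\bar\tau$ and $s=t-\eta$. Put

$$Y=\sup_{s<t'\le t}(t'-s)\|u(t')\|_\infty<\infty .$$

Apply (6.2) with $s'=(s+t')/2$. Step 1 and Hölder's inequality give

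$$Y\le Cm+C\eta^{\frac12-\frac1{p_1}}Y .$$

Fixing $\eta$ small, we obtain $\|u(t)\|_\infty\le C$.

*Step 3: $\nabla\log v$ is bounded.* For $t\ge11\bar\tau$, Step 2 allows us to use (6.1) with $p=p_1=\infty$. Since $v(t)\ge c\mu$, this gives $\|\nabla\log v(t)\|_\infty\le C$. As $11\bar\tau\le t_0$, Theorem 2 is proved. ∎

## 7. Proof of Theorem 1

### Local existence

The local theory is standard (compare [W1, Lemma 2.1]). We give the steps because the boundary condition for $u$ is nonlinear.

Extend $S$ evenly in $u$. Write the first equation in the form (6.2) with $b=S\nabla v$, and the other two by the usual Duhamel formulas. The maps

$$u(S\nabla v+U)\in L^4,\qquad uf(v)+U\cdot\nabla v\in L^4,\qquad u\nabla\phi-(U\cdot\nabla)U\in L^2$$

are Lipschitz on bounded subsets of $\mathcal X$ on which $v$ is bounded away from zero. The corresponding time singularities have orders $3/4$, $1/2$ and $3/4$, and are integrable.

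The contraction principle therefore gives a unique maximal mild solution in $C([0,T);\mathcal X)$. If $T<\infty$, then

$$
\limsup_{t\uparrow T}\big(\|(u,v,U)(t)\|_{\mathcal X}+\|1/v(t)\|_\infty\big)=\infty . \tag{7.1}
$$

For $t>0$, semigroup smoothing makes $u$, $\nabla v$ and $\nabla U$ Hölder continuous. Schauder theory for the heat and Stokes equations then makes $v$ and $U$ classical. The gradient estimate for conormal problems makes $\nabla u$ Hölder continuous. Finally, Schauder theory with the boundary condition $\partial_\nu u=(b\cdot\nu)u$ makes $u$ classical (see [L] for the scalar theory). Conversely, classical solutions in $C([0,T);\mathcal X)$ are mild solutions, which gives uniqueness.

The linear equations for $u$ and $v$ give

$$u\ge0,\qquad\int_\Omega u=m:=\int_\Omega u_0,\qquad0<v\le\|v_0\|_\infty .$$

Thus $b=S\nabla v$ and $q=uf(v)/v$ satisfy the first three conditions in (1.5), with

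$$\Lambda=S_0(\|v_0\|_\infty),\qquad\kappa=1+\max_{[0,\|v_0\|_\infty]}|f'| .$$

### An $L^4$ bound for the velocity

It remains to verify the fourth condition in (1.5). From now on constants may depend on the data, but not on time. We call a nonnegative function on $(0,T)$ *locally uniformly integrable in time* (l.u.i.) if its integrals over subintervals of length at most one are uniformly bounded. We use the Moser–Trudinger inequality

$$
\log\langle e^w\rangle_\Omega\le\langle w\rangle_\Omega+C(1+\|\nabla w\|_2^2). \tag{7.2}
$$

*(a) The signal.* Let $Y=\log\langle v\rangle_\Omega-\langle\log v\rangle_\Omega\ge0$. Since $\int v$ is nonincreasing and $\frac d{dt}\int\log v=D\|\nabla\log v\|_2^2-\int q$,

$$|\Omega|\,Y'\le\kappa m-D\|\nabla\log v\|_2^2 .$$

By (7.2), the right side is at most $C-cY$. So $Y$ is bounded, and then $\|\nabla\log v\|_2^2$ is l.u.i.

*(b) The density.* Take $k\equiv1$ in (5.3), so that $h=\log(1+u)$. Then

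$$E'+\tfrac12\|\nabla h\|_2^2\le\tfrac12\Lambda^2\|\nabla\log v\|_2^2 .$$

Since $0\le E\le m$, the function $\|\nabla h\|_2^2$ is l.u.i.

*(c) The kinetic energy* (compare [AH]). Put $j=2+\log(1+\|u\|_2)$. By (7.2) with $w=2h$, we have $j\le C(1+\|\nabla h\|_2^2)$. Interpolation, (5.1) and Poincaré's inequality give

$$\int_\Omega u|U|\le m^{1-2/j}\|u\|_2^{2/j}\|U\|_j\le C\sqrt j\,\|\nabla U\|_2 .$$

The energy identity therefore yields

$$\frac d{dt}\|U\|_2^2+\|\nabla U\|_2^2\le C(1+\|\nabla h\|_2^2).$$

By Poincaré's inequality, $\|U\|_2$ is bounded and $\|\nabla U\|_2^2$ is l.u.i.

*(d) The $L^4$ norm.* Let $\mathbb P$ be the Leray projection, and put

$$Z(t)=\int_0^te^{-(t-s)\mathcal A}\,\mathbb P(u\nabla\phi)\,ds+e^{-t\mathcal A}U_0 .$$

The dual of the embedding $\operatorname{dom}\mathcal A^{5/8}\subset L^\infty$ gives $\|\mathcal A^{-5/8}\mathbb P(u\nabla\phi)\|_2\le Cm$. Hence

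$$\|\mathcal A^{1/4}Z(t)\|_2\le C+C\int_0^\infty s^{-7/8}e^{-cs}\,ds\le C .$$

The difference $R=U-Z$ solves $R_t+\mathcal AR=-\mathbb P(U\cdot\nabla)U$ with $R(0)=0$. Put $y=\|\mathcal A^{1/4}R\|_2^2$. Testing with $\mathcal A^{1/2}R$ and using $\operatorname{dom}\mathcal A^{1/4}\subset L^4$, we get

$$
\begin{aligned}
y'+2\|\mathcal A^{3/4}R\|_2^2&\le2\|U\|_4\|\nabla U\|_2\|\mathcal A^{1/2}R\|_4\\
&\le C(1+\sqrt y)\,\|\nabla U\|_2\,\|\mathcal A^{3/4}R\|_2 .
\end{aligned}
$$

So $y'\le C\|\nabla U\|_2^2(1+y)$. Moreover $y\le C(1+\|\nabla U\|_2^2)$, so $y$ is l.u.i. The uniform Gronwall lemma shows that $y$ is bounded. Hence $\sup_{t<T}\|U(t)\|_4<\infty$.

### Conclusion

Theorem 2 now applies with $t_0=\min\{1,T/2\}$. It bounds $u$ and $\nabla\log v$ on $[t_0,T)$. Consequently $v$ is bounded in $W^{1,\infty}$ there, and $v\ge e^{-Ct}\min v_0$ by comparison.

For the velocity, interpolation gives

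$$\|(U\cdot\nabla)U\|_2\le\|U\|_4\|\nabla U\|_4\le C\|\mathcal A^{3/4}U\|_2\le C\|\mathcal A^{7/8}U\|_2^{6/7}.$$

By Duhamel's formula, $\Theta(t)=\sup_{[t_0,t]}\|\mathcal A^{7/8}U\|_2$ satisfies $\Theta\le C+C\Theta^{6/7}$. So $\Theta$ is bounded, and with it $\|\mathcal A^{3/4}U\|_2$ and $\|U\|_\infty$.

These bounds exclude (7.1). Thus $T=\infty$, and the bounds asserted in Theorem 1 hold. ∎

**Remark.** The argument is two-dimensional, and the pointwise conditions in (1.5) do not prevent interior singularities in three dimensions. In $\mathbb R^3$, put

$$v=|x|^2+2(T-t),\qquad u=\nabla\cdot\frac xv=\frac1v+\frac{4(T-t)}{v^2},\qquad b=-2\nabla\log v,\qquad q=\frac{6D+2}v .$$

This $u$ is the self-similar profile of [BCKSV]. These functions solve (1.4) with $U=0$, and they satisfy $|b|=2|\nabla\log v|$ and $0\le q\le(6D+2)u$. The mass is locally bounded, but $u$ blows up at time $T$. We make no claim about (1.2) itself in higher dimensions.

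## References

[AH] J. Ahn, S. Hwang, *Keller–Segel–Navier–Stokes systems involving general sensitivities with signal-dependent power-law decay*, arXiv:2603.07870.

[AKL] J. Ahn, K. Kang, J. Lee, *Regular solutions of chemotaxis-consumption systems involving tensor-valued sensitivities and Robin type boundary conditions*, arXiv:2206.01144.

[B] T. Black, *Eventual smoothness of generalized solutions to a singular chemotaxis-Stokes system in 2D*, J. Differential Equations 265 (2018).

[BCKSV] M. Brenner, P. Constantin, L. Kadanoff, A. Schenkel, S. Venkataramani, *Diffusion, attraction and collapse*, Nonlinearity 12 (1999).

[C] P. Cardaliaguet, *A note on the regularity of solutions of Hamilton–Jacobi equations with superlinear growth in the gradient variable*, ESAIM Control Optim. Calc. Var. 15 (2009).

[EI] S. D. Eidelman, S. D. Ivasishen, *Investigation of the Green matrix for a homogeneous parabolic boundary value problem*, Trans. Moscow Math. Soc. 23 (1970).

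[GS] P. Gyrya, L. Saloff-Coste, *Neumann and Dirichlet heat kernels in inner uniform domains*, Astérisque 336 (2011).

[H] F. Heihoff, *Two new functional inequalities and their application to the eventual smoothness of solutions to a chemotaxis-Navier–Stokes system with rotational flux*, SIAM J. Math. Anal. 55 (2023).

[IJM] H. Ibrahim, M. Jazar, R. Monneau, *Dynamics of dislocation densities in a bounded channel. Part I: smooth solutions to a singular coupled parabolic system*, arXiv preprint (2009).

[JWZ] J. Jiang, H. Wu, S. Zheng, *Global existence and asymptotic behavior of solutions to a chemotaxis-fluid system on general bounded domains*, Asymptot. Anal. 92 (2015).

[KS] E. F. Keller, L. A. Segel, *Traveling bands of chemotactic bacteria: a theoretical analysis*, J. Theoret. Biol. 30 (1971).

[L] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

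[LL] E. Lankeit, J. Lankeit, *Classical solutions to a logistic chemotaxis model with singular sensitivity and signal absorption*, arXiv:1803.04006.

[LSWX] T. Li, A. Suen, M. Winkler, C. Xue, *Global small-data solutions of a two-dimensional chemotaxis system with rotational flux terms*, Math. Models Methods Appl. Sci. 25 (2015).

[LV] J. Lankeit, G. Viglialoro, *Global existence and boundedness of solutions to a chemotaxis-consumption model with singular sensitivity*, arXiv:1805.09193.

[LW] J. Lankeit, M. Winkler, *Depleting the signal: analysis of chemotaxis-consumption models – a survey*, arXiv:2304.02449.

[O] T. Ozawa, *On critical cases of Sobolev's inequalities*, J. Funct. Anal. 127 (1995).

[P1] *Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension*, arXiv:2612.03707.

[P2] *Boundedness in 2D Keller–Segel–Navier–Stokes systems with tensor-valued sensitivity*, arXiv:2612.06702.

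[SC] L. Saloff-Coste, *Aspects of Sobolev-Type Inequalities*, Cambridge University Press, 2002.

[SWY] F. Shi, W. Wang, G. Yang, *Global regularity for the chemotaxis–Stokes system with signal consumption in $\mathbb R^3$*, arXiv:2609.35204.

[TW] Y. Tao, M. Winkler, *Eventual smoothness and stabilization of large-data solutions in a three-dimensional chemotaxis system with consumption of chemoattractant*, J. Differential Equations 252 (2012).

[W1] M. Winkler, *Global large-data solutions in a chemotaxis-(Navier–)Stokes system modeling cellular swimming in fluid drops*, Comm. Partial Differential Equations 37 (2012).

[W2] M. Winkler, *Large-data global generalized solutions in a chemotaxis system with tensor-valued sensitivities*, SIAM J. Math. Anal. 47 (2015).

[W3] M. Winkler, *The two-dimensional Keller–Segel system with singular sensitivity and signal absorption: global large-data solutions and their relaxation properties*, Math. Models Methods Appl. Sci. 26 (2016).

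[W4] M. Winkler, *Can rotational fluxes impede the tendency toward spatial homogeneity in nutrient taxis(-Stokes) systems?*, Int. Math. Res. Not. (2021).

[WXY] Z.-A. Wang, Z. Xiang, P. Yu, *Asymptotic dynamics on a singular chemotaxis system modeling onset of tumor angiogenesis*, J. Differential Equations 260 (2016).

[XO] C. Xue, H. G. Othmer, *Multiscale models of taxis-driven patterning in bacterial populations*, SIAM J. Appl. Math. 70 (2009).

[Z] Q. Zhang, *Boundedness in chemotaxis systems with rotational flux terms*, Math. Nachr. 289 (2016).
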